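# An elementary proof of the Warren–Yuan Liouville theorem for special Lagrangian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren and Yuan proved that an entire solution of the special Lagrangian equation is quadratic if its Hessian satisfies a weak convexity constraint and its gradient has restricted linear growth. We give a short, self-contained proof that uses no geometric measure theory and no elliptic regularity theory. Beyond calculus, its only tool is the Poincaré inequality on a Euclidean ball.

## 1. Introduction

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D^2u$. We assume $n\ge2$, since the case $n=1$ is trivial.

**Theorem 1** (Warren–Yuan [WY, Theorem 1.1]). *Let $u\in C^\infty(\mathbb R^n)$ solve*
$$\sum_{i=1}^n\arctan\lambda_i=\Theta \tag{1}$$
*for a constant $\Theta$. Suppose that, for some $\varepsilon>0$,*
$$3+(1-\varepsilon)\lambda_i^2+2\lambda_i\lambda_j\ge0\qquad\text{on }\mathbb R^n\text{, for all }i,j, \tag{2}$$
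*and that, for some $0\le\delta<1/\sqrt{n-1}$,*
$$|Du(x)|\le\delta|x|\qquad\text{for all large }|x|. \tag{3}$$
*Then $u$ is a quadratic polynomial.*

### Previous work

The proof in [WY] first bounds the Hessian by a Korevaar-type interior estimate. It then follows Yuan [Y] and blows the gradient graph down to a possibly singular cone. This second part uses viscosity solutions, a $W^{2,\delta}$ estimate to pass (2) to the limit, the monotonicity formula, a rigidity lemma for cones, dimension reduction, and Allard's regularity theorem.

The strongest result I know under constraints of this form is due to Ding [D]. He removes (3) and allows $\varepsilon=0$, and even a slightly weaker constraint. He obtains a global Hessian bound using Moser iteration and geometric measure theory, and then uses the Warren–Yuan argument. Shankar [S] gave a doubling proof of an interior Hessian estimate under (2), using the theorems of Alexandrov and Savin.

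For minimal graphs of bounded slope there is also a harmonic map method, due to Hildebrandt–Jost–Widman [HJW] and extended by Jost–Xin–Yang [JXY]. It avoids Allard's theorem, but needs Harnack and Green function estimates and an iteration that shrinks the Gauss image. Warren and Yuan remark that they could not adapt the iteration of [HJW] to (2).

### What is new

The contribution of this paper is the proof.

* **The blow-down argument is eliminated** (Section 4). We use one integral identity twice. Applied to the logarithm of the volume element, it shows that the scale-invariant $L^2$ norm of $D^3u$ is small on some large balls. Applied to the constant $1$, it shows that a weighted area ratio is nondecreasing. The Poincaré inequality bounds the total increase of this ratio by that norm, so the ratio is constant and the graph is flat. No tangent cone, weak solution, Harnack inequality, $\varepsilon$-regularity theorem or iteration appears.
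* **The interior Hessian estimate is not needed** (Section 3). A global minimum argument, with no cutoff function, gives the Hessian bound directly.

Several ingredients are known. The formula for the Laplacian in Section 2 is in [Y], and the inequalities drawn from it are, up to constants, those of [WY]. The integral identity is a form of the classical mean value formula on minimal submanifolds [MS]. The idea that a bounded, strongly subharmonic function forces small energy at some scale comes from harmonic map theory; see [GH] and the "telescoping trick" in [JXY]. The penalization in Section 3 is in the spirit of the Omori–Yau principle. Everything we need from these sources is proved below.

Sections 2–4 contain the complete proof of Theorem 1. Section 5 is an optional supplement that removes (3).

## 2. The pointwise computation

Put
$$X=(x,Du),\qquad H=D^2u,\qquad g=I+H^2,\qquad V=\sqrt{\det g},\qquad b=\log V\ge0 .$$
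Thus $g$ is the induced metric of the graph $X$. We write
$$\Delta_g f=V^{-1}\sum_{i,j}\partial_i(Vg^{ij}\partial_jf),\qquad |\nabla f|_g^2=\sum_{i,j}g^{ij}\,\partial_if\,\partial_jf .$$
Subscripts on $u$, $b$ and $H$ denote partial derivatives.

**Lemma 2.** *If $u$ solves (1), then $\Delta_gX=0$. If (2) also holds, then*
$$\Delta_g b\ge\frac{\varepsilon}{3n}|\nabla b|_g^2, \tag{4}$$
*and for each $K$ there is $c_0=c_0(n,\varepsilon,K)>0$ such that*
$$\Delta_g b\ge c_0|D^3u|^2\qquad\text{wherever }|D^2u|\le K. \tag{5}$$

*Proof.* Let $Z=I+\sqrt{-1}\,H$. By (1), $\det Z=e^{b+\sqrt{-1}\,\Theta}$. Logarithmic differentiation gives
$$b_k=\sqrt{-1}\operatorname{tr}(Z^{-1}H_k),\qquad b_{kk}=\sqrt{-1}\operatorname{tr}(Z^{-1}H_{kk})+\operatorname{tr}(Z^{-1}H_kZ^{-1}H_k).$$
Fix a point and rotate the coordinates so that $H$ is diagonal there. At this point set
$$a_i=\frac1{1+\lambda_i^2},\qquad h_{ijk}=\sqrt{a_ia_ja_k}\;u_{ijk}.$$
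Then $Z^{-1}$ is diagonal with entries $a_i(1-\sqrt{-1}\,\lambda_i)$. Taking imaginary and real parts, we get
$$\sum_i a_iu_{iik}=0,\qquad b_k=\sum_i a_i\lambda_iu_{iik}, \tag{6}$$
$$b_{kk}=\sum_i a_i\lambda_iu_{iikk}+\sum_{i,j}a_ia_j(1-\lambda_i\lambda_j)u_{ijk}^2. \tag{7}$$
The first identity in (6) says that $\sum_{i,j}g^{ij}u_{ijk}=0$. In this form it is rotation invariant, so it holds everywhere.

Since $\partial_kg=H_kH+HH_k$, at our point we have
$$\partial_kg^{ij}=-a_ia_j(\lambda_i+\lambda_j)u_{ijk}. \tag{8}$$
By (6) and (8),
$$V^{-1}\sum_i\partial_i(Vg^{ij})=a_jb_j-a_j\sum_ia_i(\lambda_i+\lambda_j)u_{iij}=0 .$$
Hence $\Delta_g=\sum g^{ij}\partial_{ij}$, and so $\Delta_gX=0$. This is the minimality of the graph, due to Harvey and Lawson [HL].

Next, differentiate $\sum_{j,k}g^{jk}u_{ijk}=0$ in $x_i$ and use (8):
$$\sum_ka_ku_{iikk}=\sum_{j,k}a_ja_k(\lambda_j+\lambda_k)u_{ijk}^2 .$$
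Insert this and (7) into $\Delta_gb=\sum_ka_kb_{kk}$. Since $h_{ijk}$ is symmetric in its indices,
$$\Delta_gb=\sum_{i,j,k}(1+\lambda_i\lambda_k)h_{ijk}^2=\frac13\sum_{i,j,k}S_{ijk}h_{ijk}^2, \tag{9}$$
where $S_{ijk}=3+\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i$. This expression is symmetric and is affine in each of its three arguments. Therefore
$$S_{ijk}\ge\min\{S_{iik},S_{kki}\}\qquad\text{if }\lambda_i\le\lambda_j\le\lambda_k. \tag{10}$$

Condition (2) says exactly that $S_{iik}\ge\varepsilon\lambda_i^2$ for all $i,k$. Also $S_{iik}=3$ when $\lambda_i=0$. So every $S_{iik}$ is positive, and by (10) so is every $S_{ijk}$. The set of $\lambda\in[-K,K]^n$ satisfying (2) is compact, so (9) gives (5).

Finally, by (6), the Cauchy–Schwarz inequality and (9),
$$|\nabla b|_g^2=\sum_k\Big(\sum_i\lambda_ih_{iik}\Big)^2\le n\sum_{i,k}\lambda_i^2h_{iik}^2\le\frac n\varepsilon\sum_{i,k}S_{iik}h_{iik}^2\le\frac{3n}{\varepsilon}\Delta_gb. \qquad\blacksquare$$

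## 3. The Hessian is bounded

**Lemma 3.** *Under (1)–(3), $V$ and $D^2u$ are bounded on $\mathbb R^n$.*

*Proof.* Let $\kappa=\varepsilon/(3n)$ and $w=V^{-\kappa}>0$. By (4),
$$\Delta_gw=-\kappa w\big(\Delta_gb-\kappa|\nabla b|_g^2\big)\le0.$$
Since $(n-1)\delta^2<1$, we can choose $\sigma$ with $n\delta^2/(1+\delta^2)<\sigma<1$. Put
$$q=\frac\sigma n|X|^2-|Du|^2 .$$
By (3), $q\ge\big(\frac\sigma n(1+\delta^2)-\delta^2\big)|x|^2$ for large $|x|$, so $q\to+\infty$ at infinity. Since $\Delta_gX=0$,
$$\tfrac12\Delta_gq=\sigma-\sum_ia_i\lambda_i^2=\sigma-\sum_i(1-a_i).$$

For each $t>0$, the function $w+tq$ attains its minimum on $\mathbb R^n$. At a minimum point we have $t\Delta_gq\ge-\Delta_gw\ge0$. Since $0<a_i\le1$, at that point
$$V^{-2}=\prod_ia_i\ge1-\sum_i(1-a_i)\ge1-\sigma .$$
Therefore $w(x)+tq(x)\ge(1-\sigma)^{\kappa/2}+t\min q$ for every $x$. Letting $t\to0$ gives
$$1+\lambda_i^2\le V^2\le(1-\sigma)^{-1}\qquad\text{on }\mathbb R^n. \qquad\blacksquare$$

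## 4. Rigidity

This step does not use the Lagrangian structure. For a smooth map $F:\mathbb R^n\to\mathbb R^m$, put
$$X=(x,F),\qquad g=I+DF^TDF,\qquad d\mu=\sqrt{\det g}\,dx,$$
and define $\Delta_g$ as before. Let $B_r\subset\mathbb R^n$ be the ball of radius $r$ about $0$. We use the Poincaré inequality
$$\|v\|_{L^2(B_1)}\le C(n)\|Dv\|_{L^2(B_1)}\qquad\text{for }v\in C^1(\overline{B_1})\text{ with mean zero.}$$

**Proposition 4.** *Suppose that $\Delta_gX=0$ and $|DF|\le K$ on $\mathbb R^n$. Suppose also that some bounded smooth function $f$ satisfies $\Delta_gf\ge|D^2F|^2$. Then $F$ is affine.*

*Proof.* After adding constants, we may assume that $F(0)=0$ and $f\ge0$. Constants $C$ depend only on $n,m,K$. We have
$$dx\le d\mu\le C\,dx,\qquad |x|^2\le|X|^2\le(1+K^2)|x|^2 .$$

**Step 1: the identity.** Let $X^\perp$ be the component of $X$ normal to the graph. Then
$$\Delta_g|X|^2=2n,\qquad \big|\nabla|X|^2\big|_g^2=4\big(|X|^2-|X^\perp|^2\big).$$
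For $r>0$ put $\rho=(1-|X|^2/r^2)_+$. This function vanishes outside $B_r$, its square is $C^1$, and its cube is $C^2$. The chain rule gives
$$\frac{r^2}{6}\Delta_g(\rho^3)=-n\rho^2+4\rho\,\frac{|X|^2-|X^\perp|^2}{r^2},\qquad r^{n+1}\partial_r(r^{-n}\rho^2)=-n\rho^2+4\rho\,\frac{|X|^2}{r^2}.$$
For a smooth function $\varphi$, define
$$M_\varphi(r)=r^{-n}\int\varphi\,\rho^2\,d\mu .$$
Subtract the two identities, multiply by $\varphi$, and integrate by parts. The result is
$$rM_\varphi'(r)=\frac{r^{2-n}}6\int\rho^3\,\Delta_g\varphi\,d\mu+\frac4{r^{n+2}}\int\varphi\,\rho\,|X^\perp|^2\,d\mu. \tag{11}$$

**Step 2: take $\varphi=f$.** Let
$$E(r)=r^{2-n}\int_{B_r}|D^2F|^2\,dx,\qquad \theta=\frac1{2\sqrt{1+K^2}} .$$
Both integrands in (11) are nonnegative, and $\rho\ge3/4$ on $B_{\theta r}$. Hence $E(\theta r)\le CrM_f'(r)$. Since $0\le M_f\le C\sup f$, we get $\int_1^\infty E(\theta r)\,\frac{dr}r<\infty$. In particular,
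$$\liminf_{r\to\infty}E(r)=0. \tag{12}$$

**Step 3: compare with a plane.** Put $F_r(x)=F(rx)/r$. Scaling gives $M_1(r)=J(F_r)$, where
$$J(G)=\int_{B_1}\big(1-|x|^2-|G|^2\big)_+^2\sqrt{\det(I+DG^TDG)}\,dx .$$
If $\ell$ is affine, then $J(\ell)$ is the integral of $Y\mapsto(1-|Y|^2)_+^2$ over the graph of $\ell$. This graph is an $n$-plane, at some distance $d$ from the origin. Thus
$$J(\ell)=\int_{\mathbb R^n}(1-d^2-|y|^2)_+^2\,dy\ \le\ \gamma:=\int_{\mathbb R^n}(1-|y|^2)_+^2\,dy,$$
with equality if $\ell(0)=0$. As $r\to0$, we have $F_r\to DF(0)x$ in $C^1(\overline{B_1})$. Hence
$$\lim_{r\to0}M_1(r)=\gamma. \tag{13}$$

For any $r>0$, let $\ell_r(x)=z+Ax$, where $z$ and $A$ are the means of $F_r$ and $DF_r$ over $B_1$. Then $|A|\le K$, and both $F_r-\ell_r$ and its derivative have mean zero. The integrand of $J$ is a Lipschitz function of $(G,DG)$ on the set $|DG|\le K$, uniformly in $x$. Applying the Poincaré inequality twice, we obtain
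$$J(F_r)-J(\ell_r)\le C\|F_r-\ell_r\|_{W^{1,2}(B_1)}\le C\|D^2F_r\|_{L^2(B_1)}=C\sqrt{E(r)} .$$
Therefore
$$M_1(r)\le\gamma+C\sqrt{E(r)}. \tag{14}$$

**Step 4: take $\varphi=1$.** By (11), $M_1$ is nondecreasing. Then (12), (13) and (14) force $M_1\equiv\gamma$, and (11) gives $X^\perp\equiv0$.

So $(x,F(x))$ is a tangent vector of the graph at $X(x)$, which means that $F(x)=DF(x)x$. Consequently $\partial_rF_r=0$, and
$$F(x)=\lim_{r\to0}F_r(x)=DF(0)x. \qquad\blacksquare$$

**Proof of Theorem 1.** By Lemma 3, $D^2u$ and $b$ are bounded. By Lemma 2, Proposition 4 applies to $F=Du$ and $f=b/c_0$. Hence $Du$ is affine and $u$ is quadratic. $\blacksquare$

## 5. Supplement: removing the growth hypothesis

Hypothesis (3) was used only in Lemma 3. Replacing that lemma by a small Lewy–Yuan rotation [Y] gives an elementary proof of the case $\varepsilon>0$ of Ding's theorem. The semiconvexity used below was observed in [D]. We do not treat the endpoint $\varepsilon=0$.

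**Theorem 5.** *Every smooth solution of (1) on $\mathbb R^n$ that satisfies (2) for some $\varepsilon>0$ is quadratic.*

*Proof.* **Semiconvexity.** Replacing $u$ by $-u$ if necessary, assume $\Theta\ge0$. If $\lambda_i\lambda_j<0$ and $|\lambda_i|\le|\lambda_j|$, then $0\le S_{iij}\le3+\lambda_i\lambda_j$. So $\lambda_i\lambda_j\ge-3$ for all $i,j$. At a point where $\lambda_{\min}\le-1$, equation (1) gives $\lambda_{\max}\ge\tan\frac\pi{4n}$. It follows that
$$D^2u\ge-\Lambda I\quad\text{on }\mathbb R^n,\qquad\text{where }\Lambda=3\cot\tfrac{\pi}{4n}.$$

**Rotation.** Fix $0<t\le1/(2\Lambda)$ so small that $8t(1+\Lambda)<\varepsilon/(1+\Lambda^2)$. Rotate the graph by setting
$$\bar x=\frac{x+tDu}{\sqrt{1+t^2}},\qquad \bar y=\frac{Du-tx}{\sqrt{1+t^2}} .$$
Since $I+tH\ge I/2$, the map $x\mapsto\bar x$ is the gradient of a uniformly convex function, and hence a diffeomorphism of $\mathbb R^n$. The matrix $\partial\bar y/\partial\bar x=(H-tI)(I+tH)^{-1}$ is symmetric, so $\bar y=D\bar u(\bar x)$ for a smooth function $\bar u$ on $\mathbb R^n$.

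The eigenvalues $\bar\lambda_i=(\lambda_i-t)/(1+t\lambda_i)$ of $D^2\bar u$ are bounded. They satisfy $\arctan\bar\lambda_i=\arctan\lambda_i-\arctan t$, so $\bar u$ solves (1) with another constant.

**Positivity after rotation.** Let $\bar S_{ijk}$ be the coefficients in (9) for $\bar u$. From
$$1+\bar\lambda_i\bar\lambda_j=\frac{(1+t^2)(1+\lambda_i\lambda_j)}{(1+t\lambda_i)(1+t\lambda_j)}$$
we get
$$Q:=\frac{\bar S_{iij}}{1+\bar\lambda_i^2}=1+\frac{2(1+\lambda_i\lambda_j)}{1+\lambda_i^2}\cdot\frac{1+t\lambda_i}{1+t\lambda_j}.$$
If $\lambda_i\lambda_j\ge-1$, then $Q\ge1$. Otherwise $-3\le\lambda_i\lambda_j<-1$, so one of the two eigenvalues lies in $[-\Lambda,0)$ and the other exceeds $1/\Lambda$. There are two cases.

* Suppose $\lambda_i<0<\lambda_j$. Since $S_{iij}\ge0$ means $2(1+\lambda_i\lambda_j)\ge-(1+\lambda_i^2)$, we have
$$Q\ge1-\frac{1+t\lambda_i}{1+t\lambda_j}\ge\frac{t}{\Lambda+t}.$$
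* Suppose $\lambda_j<0<\lambda_i$. Then $S_{iij}\ge\varepsilon\lambda_i^2$ gives
$$Q=\frac{S_{iij}}{1+\lambda_i^2}+\frac{2(1+\lambda_i\lambda_j)}{1+\lambda_i^2}\cdot\frac{t(\lambda_i-\lambda_j)}{1+t\lambda_j}\ge\frac{\varepsilon}{1+\Lambda^2}-8t(1+\Lambda)>0 .$$

Thus all $\bar S_{iij}$, and by (10) all $\bar S_{ijk}$, have a uniform positive lower bound. By (9), an inequality of the form (5) holds for $\bar u$ on all of $\mathbb R^n$. Proposition 4 shows that the rotated graph is a plane. The original graph is therefore a plane, and $u$ is quadratic. $\blacksquare$
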